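\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}\,}
\def\Hc{{\mathcal H}}
\def\Ic{{\mathcal I}}
\def\bj{{\mathbf j}}

\title{Which Connectomes Are Holographic States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connectomes are states of $SU(2)$ Chern-Simons theory in which boundary spheres are joined by Wilson lines according to a graph. They were proposed as topological counterparts of holographic states, on the basis of a minimal area formula derived for two boundaries. We prove this formula for any number of boundaries and all R\'enyi entropies, uniformly in the level. In the classical limit we find the logarithmic correction to the von Neumann entropy for every graph and every subsystem. We then decide when the holographic entropy inequalities hold exactly. Connectomes with many lines obey all of them, for all ratios of the numbers of lines, if and only if every block of the graph is complete. A square lattice violates the monogamy of mutual information by an unbounded amount. Finally, we show that tangled Wilson lines at a fixed level generate the whole holographic entropy cone and still satisfy the minimal area formula.
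\end{abstract}

\section{Introduction}

The Chern-Simons path integral on a three-manifold with several boundaries defines a vector in a tensor product of finite-dimensional Hilbert spaces~\cite{Witten}. This makes the theory a convenient place to study how the shape of a space is encoded in entanglement. In holography the encoding is given by the Ryu-Takayanagi (RT) formula, which equates entropy with the area of a minimal surface~\cite{RT}. The formula implies inequalities that general quantum states violate, the simplest being the monogamy of mutual information~\cite{HHM}. Together they define the holographic entropy cone~\cite{HEC}. Its facets are known only for a few parties, and it is an open question which other classes of states it contains~\cite{GH}.

Melnikov proposed a class of Chern-Simons states, called \emph{connectomes}, as analogs of classical geometries~\cite{M1,M2}. A connectome consists of boundary spheres joined by fundamental Wilson lines. For two spheres he showed that the entropy is the logarithm of the dimension of the Hilbert space of a minimal separating surface. When the level $k$ and the number of lines $m$ satisfy $k\gg m\gg1$, this gives $\log2$ per line. He argued from examples that the same counting holds for more spheres, and conjectured that connectomes obey the holographic inequalities.

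We will first prove the counting formula for an arbitrary graph. The double limit turns out to be unnecessary. The formula holds at every level, with $\log2$ replaced by the logarithm of the quantum dimension, and it survives knotting of the bundles of lines and the addition of wormholes. This establishes the conjecture at leading order.

The leading term saturates monogamy and many other inequalities, so their actual validity depends on the corrections. Our main calculation determines the first correction in the classical limit. For every connectome and every subsystem $A$,
\be
S(A)\ =\ N_A\log2-\frac s2\log m+o(\log m)\,,
\ee
where $N_A$ is the number of lines leaving $A$ and $s$ is an integer that we obtain from the rank of an explicit matrix. For two spheres $s=3$, the familiar cost of one singlet constraint~\cite{KM}. In general $s$ is not a multiple of three.

With this formula we will classify the graphs for which the conjecture is exact. They are the graphs assembled from complete graphs in a tree-like way. Their connectomes satisfy every holographic inequality, known or unknown, once the number of lines is large. On any other graph monogamy fails for suitable ratios of the numbers of lines.

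Several earlier results are close to ours. Classical connectomes are superpositions of the Bell-network states of loop quantum gravity~\cite{BBY}, dressed with multiplicity spaces. For Bell networks with fixed large spins, Bianchi, Don\`a and Vilensky~\cite{BDV} bounded the logarithmic coefficient of the von Neumann entropy from both sides and found it for a single node. They give no general formula, and we will avoid their replica approach. The decomposition of entropy over representation sectors is standard in gauge theory~\cite{Donnelly} and was recently developed for topological tensor networks~\cite{BC}. Holographic inequalities for area laws with a topological correction were studied in~\cite{BCWW,NS}.

In section~\ref{sec:states} we define the states. Section~\ref{sec:area} proves the minimal area formula and treats two exactly solvable examples. The logarithmic correction is derived in section~\ref{sec:classical} and the classification in section~\ref{sec:ineq}. In section~\ref{sec:tangles} we obtain the rest of the holographic cone from tangles. Section~\ref{sec:concl} summarizes the results and their limitations.

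\section{Multipartite connectome states}
\label{sec:states}

\subsection{Conventions}

We use the unitary $SU(2)_k$ theory~\cite{Witten,Turaev} with $1\le k\le\infty$, where $k=\infty$ means ordinary representation theory. Spins $j\le k/2$ have quantum dimensions
\be
d_j=\frac{\sin\frac{\pi(2j+1)}{k+2}}{\sin\frac{\pi}{k+2}}\,,\qquad 1\le d_j\le 2j+1\,,\qquad d\equiv d_{1/2}=2\cos\frac{\pi}{k+2}\,.
\ee
Our $d$ differs by a sign from that of~\cite{M2}. The Hilbert space of a sphere with punctures $j_1,\dots,j_l$ is the space of intertwiners, of dimension at most $\prod(2j_i+1)$. Braidings and twists are unitary, and a cup or cap of spin $j$ has norm $\sqrt{d_j}$. Amplitudes are normalized to one in the absence of Wilson lines.

Let $D_j(m)$ be the multiplicity of spin $j$ in the product of $m$ fundamentals, so that $\sum_jd_jD_j(m)=d^m$. At $k=\infty$, for integer $m/2-j$,
\be
\label{Dbound}
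D_j(m)=\frac{2j+1}{m/2+j+1}\binom{m}{m/2+j}\ \le\ C\,(2j+1)\,2^mm^{-3/2}e^{-j^2/m}\,,
\ee
and for $j=O(\sqrt m)$ Stirling's formula gives
\be
\label{Dasym}
D_j(m)\ \simeq\ \sqrt{8/\pi}\,(2j+1)\,2^mm^{-3/2}e^{-2j^2/m}\,.
\ee
The letters $C$ and $c$ denote positive constants that do not depend on the numbers of lines and may change from one formula to the next.

We often view a bipartite vector as an operator, with operator, Hilbert-Schmidt and trace norms $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_1$. For a unit vector the squared singular values are the Schmidt probabilities $p_1\ge p_2\ge\dots$. All R\'enyi entropies $S_\alpha$, including $S=S_1$, lie between $-\log p_1$ and the logarithm of the rank.

\subsection{Connectomes and the entropy cone}

Let $G=(V,E)$ be a connected simple graph with $n$ vertices. Remove $n$ balls from $S^3$, or from a connected sum of copies of $S^2\times S^1$, and embed the edges as disjoint framed arcs between the boundary spheres. The arcs may be knotted and linked. Replacing each arc $e$ by a cable of $m_e$ parallel fundamental lines defines the state $\Psi_G$. Trivial arcs that return to the same sphere give an unentangled factor and are omitted.

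We can decompose each cable into irreducible representations and slide the two fusion vertices to its ends. This gives a sum of orthogonal vectors,
\be
\label{cable}
\Psi_G\ =\ \sum_{\bj}B_\bj\otimes\bigotimes_{e\in E}\ \sum_{i=1}^{D_{j_e}(m_e)}|i\rangle|\bar\imath\rangle\,.
\ee
Here $B_\bj$ is the state of the diagram with a single line of spin $j_e$ on each arc, and $|i\rangle$, $|\bar\imath\rangle$ are orthonormal bases of the multiplicity spaces at the two ends of the cable.

At $k=\infty$ lines pass through each other, and in $S^3$ the state depends only on the numbers $m_e$. These are the classical topologies of~\cite{M2}. Up to normalization,
\be
\label{classical}
\Psi_G\ =\ \prod_{v\in V}P_v\bigotimes_{\rm lines}\frac{|\!\uparrow\downarrow\rangle-|\!\downarrow\uparrow\rangle}{\sqrt2}\,,
\ee
where $P_v$ projects the spins on sphere $v$ onto total spin zero.

An entropy vector is a function of $A\subset V$ with $S(\emptyset)=0$ and $S(A)=S(\bar A)$. A Bell pair shared by $u$ and $v$ gives a vector proportional to $\beta_{uv}$, where $\beta_{uv}(A)=1$ if $A$ contains exactly one of $u,v$ and $\beta_{uv}(A)=0$ otherwise. If $\partial A$ is the set of edges leaving $A$, the number of lines leaving $A$ is
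\be
\label{NA}
N_A\ =\ \sum_{e\in\partial A}m_e\ =\ \sum_{uv\in E}m_{uv}\,\beta_{uv}(A)\,.
\ee

A vector is \emph{holographic} if it is the minimal cut function of a graph with nonnegative weights, whose vertices are $V$ and any number of bulk vertices. These are precisely the vectors produced by the RT formula, and they form a rational polyhedral cone~\cite{HEC}. A holographic inequality is a linear functional that is nonnegative on this cone. For a partition of $V$ into four sets, labeled $1,\dots,4$, monogamy reads
\be
\label{MMI}
I_3\ \equiv\ S(1)+S(2)+S(3)+S(4)-S(12)-S(13)-S(23)\ \le\ 0\,.
\ee

\section{Minimal area formula for any number of parties}
\label{sec:area}

\subsection{Leading term}
\label{sec:leading}

Assume that all $m_e$ are even and put $L=1+\min(k,\max_em_e)$. Every spin in~(\ref{cable}) satisfies $2j+1\le L$, so the sum has at most $L^{|E|}$ terms. The multiplicities obey
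\be
\label{Dtwo}
D_j(m_e)\le d^{m_e}\,,\qquad D_0(m_e)=\sum_jD_j(m_e/2)^2\ \ge\ \frac{d^{m_e}}{\sum_{2j+1\le L}d_j^2}\ \ge\ \frac{d^{m_e}}{L^3}\,,
\ee
where the middle step is the Cauchy-Schwarz inequality.

We also have $\|B_{\mathbf 0}\|_2=1$ and $\|B_\bj\|_2\le L^C$, with $C$ determined by the embedded graph. Indeed, $B_\bj$ has at most $L^{2|E|}$ components in an orthonormal basis of intertwiners. Each component is a closed diagram composed of unit intertwiners, unitary braidings and twists, and a fixed number of cups and caps of norm at most $\sqrt L$. A summand $S^2\times S^1$ is removed by cutting along its sphere, which inserts a sum over at most $L^C$ pairs of unit intertwiners.

Now view $\Psi_G$ as an operator between $\bar A$ and $A$, and let $N=\sum_em_e$. The term $\bj=0$ bounds its Hilbert-Schmidt norm from below. A cut cable is an identity matrix, of operator norm one and rank $D_{j_e}$. An uncut cable is a vector of norm $\sqrt{D_{j_e}}$. Summing over $\bj$ and using~(\ref{Dtwo}), we get
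\be
\|\Psi_G\|_2^2\ge L^{-C}d^{N},\qquad \|\Psi_G\|_\infty^2\le L^{C}d^{N-N_A},\qquad {\rm rank}\,\Psi_G\le L^Cd^{N_A}.
\ee
The first two bounds give $p_1\le L^Cd^{-N_A}$. We have proved the following.

\emph{There is a constant $C$, depending only on the embedded graph, such that for all $k\le\infty$, all even $m_e$, all $A\subset V$ and all $0\le\alpha\le\infty$,}
\be
\label{RT}
\big|S_\alpha(A)-N_A\log d\,\big|\ \le\ C\log\big(1+\min(k,\max_em_e)\big)\,.
\ee

This is a minimal area formula. A surface separating $A$ from $\bar A$ meets at least $N_A$ lines, and the boundary of a thin neighborhood of $A$ and of its internal cables meets exactly $N_A$. At fixed finite level the error stays bounded as lines are added.

By~(\ref{NA}) the leading term is a sum of Bell pairs and is therefore holographic, as for any exact area law~\cite{BCWW}. Thus connectomes satisfy all holographic inequalities up to the error in~(\ref{RT}). Bell pairs have $I_3=0$, however, so the sign of $I_3$ is not yet determined.

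\subsection{Corrections for four spheres}
\label{sec:four}

Consider the planar graph in $S^3$ with edges $12$, $23$, $34$, $14$ and $24$, with even multiplicities. We call it the \emph{diamond}, and for $m_{24}=0$ the \emph{ring}. The two cables at sphere $1$ carry a common spin $j_1$, and those at sphere $3$ a common spin $j_3$. Let $j$ be the spin of cable $24$. Then $B_\bj$ is a number. It is a theta graph with two bivalent vertices inserted, and has modulus $(d_{j_1}d_{j_3})^{-1/2}$ when the three spins obey the fusion rules. Such a triple has probability
\be
\label{pdiamond}
p(j_1,j_3,j)\ \propto\ \frac{D_{j_1}(m_{12})D_{j_1}(m_{14})\,D_{j_3}(m_{23})D_{j_3}(m_{34})\,D_j(m_{24})}{d_{j_1}d_{j_3}}\,.
\ee

For each subsystem in~(\ref{MMI}), different values of the spins on the cut are orthogonal on both sides, and the spins not fixed by the cut all lie on one side. Hence
\be
\label{Sfour}
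S(A)\ =\ H(\text{spins on }\partial A)+\sum_{e\in\partial A}\big\langle\log D_{j_e}(m_e)\big\rangle\,,
\ee
where $H$ is the Shannon entropy. The second term cancels in $I_3$. The first equals $H(j_1,j_3,j)$ for the subsystems $2$, $4$, $12$ and $23$, and these contributions cancel too. What remains is a classical mutual information,
\be
\label{I3exact}
I_3\ =\ H(j_1)+H(j_3)-H(j_1,j_3)\ \ge\ 0\,.
\ee

For the ring $j_1=j_3$, so monogamy fails at every $k\ge2$. This reflects the similarity between connectomes and GHZ states noted in~\cite{M1}.

For the diamond take $k=\infty$ and $m_e=\mu_em$ with $m\to\infty$. By~(\ref{Dasym}), and dominated convergence using~(\ref{Dbound}), the pair $(x,y)=(j_1,j_3)/\sqrt m$ converges in distribution. Integrating $j/\sqrt m$ from $|x-y|$ to $x+y$ gives a limiting density proportional to
\be
xy\,e^{-c_1x^2-c_3y^2}\sinh(4xy/\mu_{24})\,,
\ee
with constants $c_1,c_3>0$. This density does not factorize. Mutual information is lower semicontinuous under convergence in distribution, so
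\be
\label{I3diamond}
\liminf_{m\to\infty}I_3\ >\ 0\,.
\ee

\section{Logarithmic correction in the classical limit}
\label{sec:classical}

In this section and the next we study the states~(\ref{classical}) for $m\to\infty$, with $m_e/m\to\mu_e>0$. The parities of the $m_e$ are arbitrary, provided each sphere has an even number of punctures.

Let $A$ and $\bar A$ be nonempty, and let the subgraphs they induce have $a$ and $b$ connected components. Contracting each component to a point and merging parallel edges gives a connected bipartite graph $Q$. A \emph{flow} on $Q$ assigns a vector $J_{uv}\in\mathbb R^3$ to each edge, so that the vectors at every vertex sum to zero. Here $u$ labels components of $A$, and $v$ those of $\bar A$. A flow defines the linear map
\be
\label{MJ}
M_J:\ \mathbb R^{3a}\to\mathbb R^{3b}\,,\qquad (M_J\,\omega)_v=\sum_u\omega_u\times J_{uv}\,.
\ee
Let $r$ be the largest rank of $M_J$ over all flows. \emph{We will show that}
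\be
\label{main}
S(A)\ =\ N_A\log2-\frac s2\log m+o(\log m)\,,\qquad s=3(a+b-1)-r\,.
\ee
\emph{If $Q$ is a tree, then $r=0$, the error is $O(1)$, and the formula holds for all R\'enyi entropies.} This includes every case in which $A$ or $\bar A$ is connected.

The derivation has three steps. We reduce $G$ to $Q$, prove a general statement about semiclassical states, and apply it to $\Psi_Q$.

\subsection{Contraction of connected subsystems}
\label{sec:contract}

Writing each $P_v$ as a Haar integral, the squared norm of~(\ref{classical}) is
\be
\label{Z}
Z(G)=\int\prod_vdg_v\prod_{uv\in E}\Big(\tfrac12\tr g_ug_v^{-1}\Big)^{m_{uv}}\ \simeq\ \Big(\frac8\pi\Big)^{\frac{n-1}2}\tau(G)^{-3/2}\,,
\ee
where $\tau(G)$ is the sum of $\prod_{e\in T}m_e$ over spanning trees $T$. The asymptotics follows from Laplace's method. After fixing $g_1=1$, the modulus of the integrand is maximal at the $2^{n-1}$ points $g_v=\pm1$. The integrand is positive there because every sphere has an even number of punctures. The Hessian consists of three copies of the reduced weighted Laplacian, whose determinant is $\tau(G)$ by Kirchhoff's theorem. The integral of the modulus has the same asymptotics without any parity condition.

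Partition $V$ into connected sets $X_i$, and let $Q$ be the contracted graph, with multiplicities of merged edges added. Define an operator $W_i$ on the ends of the lines leaving $X_i$: it appends the singlets of the lines inside $X_i$ and then applies $\prod_{v\in X_i}P_v$. The appended singlets are rotation invariant, so $W_i$ is unchanged if its input is first projected on total spin zero. Therefore $\Psi_G=(\bigotimes_iW_i)\Psi_Q$.

The operator $W_i^\dagger W_i$ is an integral of unitaries weighted by the integrand of $Z(X_i)$. Its norm is at most the integral of the modulus. Using hats for normalized states and rescaling the $W_i$ accordingly, (\ref{Z}) gives
\be
\label{contract}
\hat\Psi_G=\Big(\bigotimes_i\hat W_i\Big)\hat\Psi_Q\,,\qquad \prod_i\|\hat W_i\|_\infty^2\le\Gamma+o(1)\,,
\ee
where
\be
\label{Gamma}
\Gamma=\lim_{m\to\infty}\left(\frac{\tau(G)}{\tau(Q)\prod_i\tau(X_i)}\right)^{3/2}.
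\ee
The limit is finite because numerator and denominator both have degree $n-1$. For any subsystem that is a union of the $X_i$, the ordered Schmidt probabilities therefore satisfy
\be
\label{dominate}
p_l^G\ \le\ (\Gamma+o(1))\,p_l^Q\qquad\text{for all }l\,.
\ee

We need one exact identity as well. Suppose a graph is the union of $G_1$ and $G_2$, which share a single vertex $v$. The singlets of $G_i$ are invariant under a simultaneous rotation of all their spins. After projection at all vertices other than $v$, the spins of $G_i$ at $v$ thus have total spin zero automatically, and
\be
\label{factor}
\Psi_{G_1\cup G_2}\ =\ \Psi_{G_1}\otimes\Psi_{G_2}\,.
\ee

Now let the $X_i$ be the components of $A$ and $\bar A$, and suppose $Q$ is a tree. It carries no nonzero flow, so $r=0$. By~(\ref{factor}), $\hat\Psi_Q$ is a product of $a+b-1$ maximally entangled two-sphere states, of total rank $R=\prod_{e\in E(Q)}D_0(m_e)$. Then~(\ref{dominate}) gives
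\be
\label{tree}
{\rm rank}\,\hat\Psi_G\le R\,,\qquad p_1^G\le C/R\,.
\ee
Together with~(\ref{Dasym}) this proves the claim for trees.

\subsection{Schmidt spectrum of semiclassical states}
\label{sec:WKB}

We say that a family of unit vectors $\phi$ has \emph{effective rank} $R$ if for every $\epsilon>0$ there is a $C$ such that, asymptotically, the Schmidt probabilities outside $[1/(CR),\,C/R]$ sum to at most $\epsilon$. An equivalent condition is that for every $\epsilon>0$ there are a constant $C$ and operators $Y$ such that, asymptotically,
\be
\label{crit}
\|\phi-Y\|_2\le\epsilon\,,\qquad\|Y\|_\infty\le CR^{-1/2}\,,\qquad\|Y\|_1\le CR^{1/2}\,.
\ee
In one direction, take for $Y$ the part of $\phi$ inside the window. In the other, let $\phi_>$ and $\phi_<$ be the parts with singular values above $tR^{-1/2}$ and below $t^{-1}R^{-1/2}$. Then $\|\phi_>\|_1\le R^{1/2}/t$, and
\begin{align}
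\|\phi_>\|_2^2&=\langle\phi_>,\phi\rangle\le\epsilon+\|\phi_>\|_1\|Y\|_\infty\le\epsilon+C/t\,,\nonumber\\
\|\phi_<\|_2^2&=\langle\phi_<,\phi\rangle\le\epsilon+\|\phi_<\|_\infty\|Y\|_1\le\epsilon+C/t\,.
\end{align}
Property~(\ref{crit}) is preserved by finite sums and by uniformly bounded operators acting on either side. In particular, by~(\ref{contract}), $\hat\Psi_G$ inherits the effective rank of $\hat\Psi_Q$.

Let $K$ be a compact manifold of dimension $\ell$. Let $\Lambda\subset T^*K\times T^*K$ be an embedded submanifold, Lagrangian for the difference of the two symplectic forms, and let $\pi_1,\pi_2$ be its projections. A \emph{WKB state} on $\Lambda$ is, up to $O(\hbar)$ in $L^2(K\times K)$, a finite sum of integrals
\be
\hbar^{-p/2}\int d^p\theta\ e^{i\varphi(x,y,\theta)/\hbar}f(x,y,\theta)\,,
\ee
where $f$ is smooth with compact support and $\varphi$ is a nondegenerate phase generating a piece of $\Lambda$. We use three standard facts~\cite{GS,Zworski}.
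\begin{itemize}
\item Locally, any nondegenerate phase generating $\Lambda$ can be used.
\item As $\hbar\to0$, the norm of the state tends to a fixed multiple of the $L^2$ norm of its principal symbol, a half-density on $\Lambda$.
\item A local canonical transformation of either factor is implemented by an operator which, like its microlocal inverse, is bounded uniformly in $\hbar$. It maps WKB states localized in its domain to WKB states on the transformed Lagrangian.
\end{itemize}

\emph{Suppose that $d\pi_1$ and $d\pi_2$ have $s$-dimensional kernels outside a closed subset of $\Lambda$ of measure zero. Then a normalized WKB state with nonzero principal symbol has effective rank $\hbar^{-\nu}$, where $\nu=\ell-s$.}

To prove this, discard a neighborhood of the exceptional set, at an arbitrarily small cost in norm, and split the rest with a finite partition of unity. It suffices to establish~(\ref{crit}) for one piece, localized near a point where the ranks are constant.

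There we can use the normal form of a canonical relation of constant rank~\cite{Hormander}, whose derivation we recall. A vector $w$ is symplectically orthogonal to $d\pi_1(T\Lambda)$ exactly when $(w,0)\in T\Lambda$. Hence $\pi_1(\Lambda)$ is locally a coisotropic submanifold of codimension $s$, and so is $\pi_2(\Lambda)$. The maps from $\Lambda$ to their symplectic reductions are submersions with the same kernel, $\ker d\pi_1\oplus\ker d\pi_2$. They pull back the reduced forms to the same form, so the two reductions are symplectically identified. By counting dimensions, $\Lambda$ is open in the fiber product over this common reduction. In canonical coordinates adapted to the two coisotropic submanifolds,
\be
\Lambda=\{x'=y',\ \ \xi'=\eta',\ \ \xi''=\eta''=0\}\,,\qquad x',y'\in\mathbb R^\nu,\quad x'',y''\in\mathbb R^s,
\ee
where $\xi$ and $\eta$ are the momenta conjugate to $x$ and $y$.

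Up to bounded operators on the two sides and an error $O(\hbar)$, our piece is therefore
\be
\hbar^{-\nu/2}\int d^\nu\xi'\ e^{i(x'-y')\cdot\xi'/\hbar}f(x',\xi',x'',y'')\,.
\ee
By Plancherel's theorem its norm is $(2\pi)^{\nu/2}\|f\|_2$. Approximate $f$ in $L^2$ by a finite sum of products $f_1(x')f_2(\xi')f_3(x'')f_4(y'')$ of smooth, compactly supported functions. Each product gives the operator
\be
(2\pi)^\nu\,\hbar^{\nu/2}\,f_1(x')f_2(-i\hbar\partial_{x'})\otimes|f_3\rangle\langle\bar f_4|\,.
\ee
The operator $f_1(x')f_2(-i\hbar\partial_{x'})$ is uniformly bounded. Its trace norm is $O(\hbar^{-\nu})$, because a smooth partition of the frequencies into unit cubes splits it into $O(\hbar^{-\nu})$ pieces of bounded trace norm. This proves~(\ref{crit}) with $R=\hbar^{-\nu}$.

Related semiclassical estimates of entanglement appear in~\cite{BS} and, for the fusion of large representations, in~\cite{JH}.

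\subsection{The coefficient of the logarithm}

Let $K=SU(2)^{E(Q)}$, with one factor rotating each cable of $Q$, so that $\ell=3|E(Q)|$. Let $K_1\cong SU(2)^a$ be the subgroup that rotates together all cables at each component of $A$. Define $K_2\cong SU(2)^b$ in the same way for $\bar A$, and let $\Pi_i$ be the average over $K_i$. A rotation can be moved from one end of a singlet to the other. Hence, up to a local unitary, $\Psi_Q$ is the operator
\be
\label{PP}
\Psi_Q\ =\ 2^{-N_A/2}\,\Pi_1\Pi_2\qquad\text{on }(\mathbb C^2)^{\otimes N_A}.
\ee

We first study $\Pi_1\Pi_2$ in the left regular representation $L^2(K)$. Since $Q$ is connected, $K_1\cap K_2$ is the diagonal $SU(2)$. The set $K_1K_2$ is then a compact orbit of $K_1\times K_2$ of dimension $q=3(a+b-1)$. The kernel of $\Pi_1\Pi_2$ is a delta function, with smooth positive density, on the submanifold
\be
\Sigma=\{(x,y):xy^{-1}\in K_1K_2\}=\{(gz,hz):g\in K_1,\ h\in K_2,\ z\in K\}\,.
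\ee
If $\Sigma$ is locally given by $\ell-q$ equations $F=0$, we write
\be
\delta(F)=(2\pi\hbar)^{q-\ell}\int d^{\ell-q}\theta\ e^{i\theta\cdot F/\hbar}\,.
\ee

Let $\Delta$ be the Casimir operator, with eigenvalues $\Delta_\bj=\sum_ej_e(j_e+1)$. Choose a smooth, compactly supported $\chi\ge0$ that equals one on $[0,1]$. Then $\chi(\hbar^2\Delta)$ is a semiclassical pseudodifferential operator with principal symbol $\chi(|\xi|^2)$~\cite{Zworski}. Since $\partial_xF$ has full rank, it restricts $\theta$ to a compact set. Consequently
\be
\label{phih}
\phi_\hbar\ =\ \hbar^{(\ell-q)/2}\,\chi(\hbar^2\Delta)\,\Pi_1\Pi_2
\ee
is a WKB state with nonzero principal symbol. Its Lagrangian is the conormal bundle of $\Sigma$, with the sign of the second momentum reversed.

Trivialize $T^*K$ by right translations. The covectors that annihilate the Lie algebras of both $K_1$ and $K_2$ are exactly the flows. Thus
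\be
\Lambda=\{(gz,{\rm Ad}_gJ;\ hz,{\rm Ad}_hJ):\ g\in K_1,\ h\in K_2,\ z\in K,\ J\text{ a flow}\}\,.
\ee
This parametrization has three-dimensional fibers, the orbits of $K_1\cap K_2$.

By symmetry it is enough to compute $\ker d\pi_1$ at $g=h=1$. The variation of $h$ is unconstrained and contributes $3b$ dimensions. A variation $\omega$ of $g$ fixes the variation of $z$ and requires $\delta J_{uv}=-\omega_u\times J_{uv}$. This $\delta J$ must be a flow. The condition holds automatically at the vertices $u$, and at the vertices $v$ it reads $M_J\,\omega=0$. Subtracting the fiber,
\be
\dim\ker d\pi_1\ =\ 3b+(3a-{\rm rank}\,M_J)-3\ =\ q-{\rm rank}\,M_J\,.
\ee
For $\pi_2$ the matrix is replaced by minus its transpose. The rank equals $r$ outside a proper algebraic subset of the space of flows. Section~\ref{sec:WKB} therefore applies with $s=q-r$, and the squared singular values of $\chi(\hbar^2\Delta)\Pi_1\Pi_2$ concentrate at the scale $\hbar^{q-\ell}\hbar^{\ell-s}=\hbar^r$.

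To return to~(\ref{PP}), let $T_\bj$ be the operator $\Pi_1\Pi_2\Pi_1$ in the irreducible representation $\bj$ of $K$. This representation occurs $d_\bj=\prod_e(2j_e+1)$ times in $L^2(K)$. Let $w_\bj(t)$ be the sum of the eigenvalues of $T_\bj$ outside $[\hbar^r/t,\,t\hbar^r]$. The boundedness of $\|\phi_\hbar\|_2$ and the concentration imply
\be
\label{Weyl}
\sum_{\Delta_\bj\le\hbar^{-2}}d_\bj\,\tr T_\bj\le C\hbar^{q-\ell}\,,\qquad
\lim_{t\to\infty}\limsup_{\hbar\to0}\ \hbar^{\ell-q}\!\!\sum_{\Delta_\bj\le\hbar^{-2}}\!\!d_\bj\,w_\bj(t)=0\,.
\ee

In $\hat\Psi_Q$, an eigenvalue $\lambda$ of $T_\bj$ gives the Schmidt probability $\lambda/(2^{N_A}Z(Q))$, repeated $\prod_eD_{j_e}(m_e)$ times. By~(\ref{Z}), $Z(Q)$ is of order $m^{-q/2}$. By~(\ref{Dbound}), the total weight of this eigenvalue is at most
\be
C\,m^{(q-\ell)/2}\,e^{-c\Delta_\bj/m}\,d_\bj\,\lambda\,.
\ee
The first part of~(\ref{Weyl}) bounds the weight of the shell $lm<\Delta_\bj\le(l+1)m$ by $C(l+1)^{(\ell-q)/2}e^{-cl}$. We can therefore choose $l_0$, independent of $m$, so that the sectors with $\Delta_\bj>l_0m$ have weight at most $\epsilon$. For the remaining sectors we use the second part of~(\ref{Weyl}) with $\hbar^{-2}=l_0m$. It shows that, apart from another weight $\epsilon$, the eigenvalue $\lambda$ is within a constant factor of $m^{-r/2}$. Hence $\hat\Psi_Q$, and with it $\hat\Psi_G$, has effective rank
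\be
R\ =\ 2^{N_A}m^{-(q-r)/2}\ =\ 2^{N_A}m^{-s/2}\,.
\ee

Finally, let $\zeta$ be the random variable equal to $-\log(2^{N_A}p_l^G)$ with probability $p_l^G$, so that $S(A)=N_A\log2+\langle\zeta\rangle$. We have shown that $\zeta/\log m\to-s/2$ in probability. The projectors in~(\ref{classical}) increase neither the operator norm nor the rank. Thus $p_1^G\le2^{-N_A}/Z(G)$, which gives $\zeta\ge-C\log m$. The rank is at most $2^{N_A}$, which gives ${\rm Prob}(\zeta>t)\le e^{-t}$. So $\zeta/\log m$ is uniformly integrable and its mean converges. This completes the proof of~(\ref{main}).

As a check, take the ring with all $m_e=m$ and $A=\{1,3\}$. Its flows are $\pm J$ on alternate edges, so $M_J\,\omega$ depends only on $(\omega_1-\omega_3)\times J$. Hence $r=2$ and $s=7$. In the exact formula~(\ref{Sfour}) the spin is spread over a range of order $\sqrt m$. The Shannon term contributes $\frac12\log m$, and each of the four cables contributes $m\log2-\log m$, up to constants. The logarithms add up to $-\frac72\log m$, as they should.

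\section{Holographic inequalities}
\label{sec:ineq}

A \emph{block} of a graph is a maximal 2-connected subgraph or a bridge. In the limit of section~\ref{sec:classical} we have the following classification.

\emph{If every block of $G$ is a complete graph, then for all $\mu_e>0$ the exact entropy vector of $\Psi_G$ is holographic for all sufficiently large $m$. Otherwise there are integers $\mu_e>0$ such that the connectome with $m_e=\mu_em$ violates monogamy for all sufficiently large even $m$.}

\subsection{Complete graphs}

By~(\ref{factor}) the entropy vectors of the blocks add, so we may assume that $G$ is complete. Every subsystem is then connected, $Q$ is a single edge, and the tree case of~(\ref{main}) gives
\be
\label{Scomplete}
S\ =\ \log2\sum_{u<v}m_{uv}\,\beta_{uv}-\frac32\log m\cdot\mathbf 1+O(1)\,.
\ee
Here $\mathbf 1(A)=1$ for all $A\ne\emptyset,V$, which is the entropy vector of a GHZ state in bits.

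Let $\Ic$ be a nonzero holographic inequality. All $\Ic(\beta_{uv})$ are nonnegative. If one of them is positive, $\Ic(S)$ grows linearly with $m$. Otherwise $\Ic(S)=-\frac32\Ic(\mathbf 1)\log m+O(1)$, and we must show that
\be
\label{GHZ}
\Ic(\mathbf 1)<0\,.
\ee
The same sign governs topological entanglement entropy in~\cite{BCWW,NS}. We need it for every inequality, and will prove it with symmetrized star graphs, which were used in~\cite{CS,FH} to study averaged entropies.\footnote{We do not assume that all facets other than subadditivity vanish on Bell pairs. That statement was recently found to be false~\cite{JC}.}

For $1\le t\le n/2$, consider a star with one bulk vertex, a leg of weight $n+1-2t$ to a chosen vertex $o\in V$, and unit legs to the other vertices. A set of $l$ vertices not containing $o$ has minimal cut $\min(l,2n-2t-l)$. Let $\sigma_t$ be the sum of these holographic vectors over $o$, and let $\beta=\sum_{u<v}\beta_{uv}$. For $|A|=p\le n/2$,
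\be
\label{sigma}
\beta(A)=p(n-p)\,,\qquad\sigma_t(A)=2p(n-p)-2p\,\max(t-p,0)\,.
\ee
Since $\int_p^{n/2}2p(t-p)\,t^{-3}dt=1-4p(n-p)/n^2$, we have the identity
\be
\mathbf 1\ =\ \frac4{n^2}\,\beta+\int_1^{n/2}(2\beta-\sigma_t)\,\frac{dt}{t^3}\,.
\ee
As $\Ic(\beta)=0$, it follows that $\Ic(\mathbf 1)=-\int_1^{n/2}\Ic(\sigma_t)\,t^{-3}dt\le0$.

Suppose equality holds. By continuity $\Ic$ then vanishes on all $\sigma_t$. Formula~(\ref{sigma}) shows that $\beta,\sigma_2,\dots,\sigma_{\lfloor n/2\rfloor}$ span the permutation invariant vectors. For any holographic vector, the values of $\Ic$ on its permutations are therefore nonnegative numbers with zero sum. So $\Ic$ vanishes on the whole cone.

But the cone spans the space of entropy vectors. To see this, fix $o$ and a nonempty $U\subset V\setminus\{o\}$. Take the star with unit legs to $U$ and a leg of weight $|U|-1$ to $o$. On sets $A$ not containing $o$, its cut function is $\sum_{u\in U}\beta_{uo}$ minus the indicator of $U\subset A$, and these indicators form a basis. Hence $\Ic=0$, a contradiction. This proves~(\ref{GHZ}).

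Thus $\Ic(S)\to+\infty$ for every nonzero holographic inequality. The cone has finitely many facets, so for large $m$ the vector $S$ lies in its interior.

\subsection{All other graphs}

Suppose $G$ has a block that is not complete. We first show that $G$ contracts to the ring or to the diamond. Contract everything outside the block onto its points of attachment, and choose two nonadjacent vertices $u,v$ of the block. Remove $u$ and $v$. By 2-connectivity, each remaining component is adjacent to both of them.
\begin{itemize}
\item If there are two components, they form a ring with $u$ and $v$.
\item If there are more, take two of them as $X_1$ and $X_3$. Let $X_2$ consist of $u$ and the other components, and let $X_4=\{v\}$. This is a diamond.
\item If there is one, it contains the interiors of two internally disjoint paths from $u$ to $v$. Extend these interiors to a partition of the component into connected sets $X_2$ and $X_4$. With $X_1=\{u\}$ and $X_3=\{v\}$ this is again a diamond.
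\end{itemize}

If $G$ contracts to the ring, formula~(\ref{main}) gives $s=7$ for $X_1\cup X_3$ and $s=3$ for the other six subsystems in~(\ref{MMI}). For every choice of the ratios $\mu_e$,
\be
\label{I3ring}
I_3\ =\ \tfrac12\log m+o(\log m)\,.
\ee
An example is any rectangular piece of the square lattice, divided into four quadrants.

If $G$ contracts to the diamond $Q$, take $\mu_e=1$ on edges between different $X_i$, and a large integer $\mu_e=t$ on the others. The state $\Psi_Q$ does not depend on $t$. The terms of highest degree in $t$ in $\tau(G)$ sum to $\tau(Q)\prod_i\tau(X_i)$, so $\Gamma\to1$ as $t\to\infty$. Given $0<\epsilon<1$, we can thus fix $t$ so that~(\ref{dominate}) gives $p_l^G\le(1+\epsilon)p_l^Q$ for large $m$. Both sequences sum to one, and so $\sum_l|p_l^G-p_l^Q|\le2\epsilon$.

For each of the seven subsystems in~(\ref{MMI}), contracting the components in the diamond gives a tree. By~(\ref{tree}) there is an $R$ such that $p_l^Q\le C/R$, and $p_l^Q=0$ for $l>R$. For both states we can then write
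\be
S\ =\ \log R-\frac1R\sum_{l=1}^R(Rp_l)\log(Rp_l)\,,\qquad 0\le Rp_l\le2C\,.
\ee
The numbers $Rp_l$ for the two states differ on average by at most $2\epsilon$, and $x\log x$ is uniformly continuous on $[0,2C]$. The difference of the entropies therefore tends to zero with $\epsilon$, uniformly for large $m$. By~(\ref{I3diamond}), $\liminf I_3>0$ also for $\Psi_G$ when $t$ is large enough. This completes the classification.

\section{Tangled states and the full entropy cone}
\label{sec:tangles}

At leading order connectomes give only sums of Bell pairs, and so miss every holographic vector with $I_3<0$. We now obtain the missing vectors by tangling the lines at finite level. The ingredients are the random tensor argument of~\cite{RTN} and the density of braid representations. Density has been used before to approximate arbitrary states by Chern-Simons path integrals~\cite{SSW}. What~(\ref{RT}) adds is that the entropy equals the minimal area in the very diagram that prepares the state.

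Fix $k=3$ or $5\le k<\infty$. Let $G$ be a connected graph with positive integer weights $\mu_e$ and a nonempty set $V_0\subset V$ of boundary vertices. For $A\subset V_0$ its minimal cut is
\be
{\rm cut}(A)\ =\ \min_{U\subset V\setminus V_0}\ \sum_{e\in\partial(A\cup U)}\mu_e\,.
\ee
Embed $G$ in $S^3$ and form $\hat\Psi_G$ with $m_e=\mu_em$ and $m$ even, treating all vertices as boundaries. By~(\ref{RT}), its reduced density matrices satisfy $\Tr\rho_X^2\le Cd^{-N_X}$ and ${\rm rank}\,\rho_X\le Cd^{N_X}$.

Contract each sphere $v\notin V_0$ with an independent Haar random vector of squared norm $\dim\Hc_v$. Call the resulting vector $\psi$, and its unnormalized reduced density matrices $\psi_A$. The first moment of each random projector is the identity. The second is the sum of the identity and the swap, times a factor less than one. Therefore
\be
\mathbb E\,\|\psi\|_2^2=1\,,\qquad \mathbb E\,\Tr\psi_A^2\ \le\sum_{U\subset V\setminus V_0}\Tr\rho_{A\cup U}^2\ \le\ Cd^{-m\,{\rm cut}(A)}\,.
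\ee
For $A=\emptyset$ the middle expression gives $\mathbb E\,\|\psi\|_2^4\le1+Cd^{-m}$, since $G$ is connected. By the Chebyshev and Markov inequalities, for large $m$ there is a choice of vectors such that
\be
\label{open}
\|\psi\|_2^2>\tfrac12\,,\qquad\Tr\psi_A^2<Cd^{-m\,{\rm cut}(A)}\quad\text{for all }A\subset V_0\,.
\ee

These conditions are open and do not depend on the phases of the vectors. Freedman, Larsen and Wang~\cite{FLW} proved that, for our values of $k$ and at least five strands, the closure of the image of the braid group contains $SU(\Hc_v)$. We can therefore satisfy~(\ref{open}) with vectors obtained by braiding a set of caps. Each such vector is a ball containing a tangle. Gluing in these balls turns $\psi$, up to normalization, into a single diagram of fundamental Wilson lines in $S^3$, with boundary spheres $V_0$.

For the normalized state, (\ref{open}) gives $S(A)\ge S_2(A)\ge m\,{\rm cut}(A)\log d-C$. On the other hand, the gluing axiom gives $S(A)\le\log\dim\Hc_\gamma$ for every closed surface $\gamma$, of any genus, that is transverse to the lines and separates $A$ from $V_0\setminus A$. Take for $\gamma$ the surface of section~\ref{sec:leading} around a minimizing set $A\cup U$. It has fixed topology and $m\,{\rm cut}(A)$ punctures, so the Verlinde formula gives $\dim\Hc_\gamma\le Cd^{m\,{\rm cut}(A)}$. We conclude that \emph{for every large even $m$ there is a diagram such that, for all $A\subset V_0$,}
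\be
\label{fullcone}
S(A)\ =\ m\,{\rm cut}(A)\log d+O(1)\ =\ \min_\gamma\,\log\dim\Hc_\gamma+O(1)\,.
\ee
Disconnected graphs are handled by placing diagrams side by side. Rational weights are dense, so the rays obtained in this way are dense in the holographic cone.

\section{Conclusions}
\label{sec:concl}

We have proved the minimal area formula for connectomes with any number of parties, uniformly in the level, and with it the conjecture of~\cite{M1,M2} at leading order. In the classical limit we found the logarithmic correction~(\ref{main}) for every subsystem. Each independent singlet constraint lowers the entropy by $\frac32\log m$. The constraints on the two sides of the cut do not commute, and the rank $r$ of their Poisson brackets restores $\frac r2\log m$.

The corrections decide the exact form of the conjecture. For a complete graph they move the entropy vector into the interior of the holographic cone. For a graph that contracts to the ring they move it out by an unbounded amount. The conjecture holds for all ratios of the numbers of lines precisely when all blocks are complete. Tangling the lines at finite level gives the rest of the cone, with the minimal area formula~(\ref{fullcone}) accurate up to a constant.

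Some questions remain open. The uniform bound~(\ref{RT}) was proved for cables with even numbers of lines, and the classification only at $k=\infty$. When $Q$ has cycles we control the error in~(\ref{main}) only as $o(\log m)$. For a graph with an incomplete block, we have not determined which particular ratios $\mu_e$ still give a holographic vector. In general that requires the constant term in the entropy.

\end{document}
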